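\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\fP}{f_{\mathbf P}}
\newcommand{\Lmu}{\mathbb L_2(\mu)}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\CPB}{C_{\mathsf{PB}}}
\newcommand{\Rem}{\mathrm{Rem}_n}
\newcommand{\Ex}{\mathbf E_{\bxi}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\title{A short proof of the oracle inequality for aggregated\\
shallow neural networks with a Gaussian prior}
\author{Claude}
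\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The risk of an aggregate of neural networks can be controlled through a
PAC-Bayesian inequality. For networks with one hidden layer and a Gaussian
prior, Tinsi and Dalalyan deduced from such an inequality an oracle inequality
with explicit constants. We give a one-page proof of their theorem, with the
same constants. We perturb a reference network by a scalar multiple of a draw
from the prior, and compare the two networks in an order that involves the size
of the activation function only at the reference weights. A single second-moment
computation then handles bounded and unbounded activations together, and in
fact applies to every Lipschitz activation.
\end{abstract}

\section{Introduction}

One way of learning a neural network from data is to put a prior distribution
on its weights and to average the networks with respect to a posterior. The
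statistical analysis of such aggregates often rests on the PAC-Bayesian theory
\citep{McAllester99,Catoni07}, of which \citet{Alquier24} gives a recent survey.

Let $\{f_{\bw}\}$ be a family of networks, $\pi$ a prior on the weights and
$\fP$ the function to be estimated from $n$ observations. In many problems one
can construct an aggregate $\widehat f_n$ for which
\begin{equation}\label{eq:PB}
  \mathbf E_{\mathbf P}\big[\|\widehat f_n-\fP\|_{\Lmu}^2\big]
  \le \CPB\inf_{p}\bigg\{\int\|f_{\bw}-\fP\|_{\Lmu}^2\,p(d\bw)
  +\frac{\beta}{n}\,\KL(p\|\pi)\bigg\},
\end{equation}
with constants $\CPB,\beta>0$. Examples are exponential weighting in
fixed design regression \citep{LB06,DT08} and mirror averaging for iid
observations \citep{JRT08}. The right hand side of \eqref{eq:PB} does not show
how the risk depends on the architecture or on the prior. The main theorem of
\citet[Theorem~2]{TD22} makes this dependence explicit when there is one hidden
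layer and $\pi$ is Gaussian. It bounds the risk by an approximation error and
a term of order $(d/n)\log n$, where $d$ is the number of weights.

The original proof, the only one we know of, goes through five lemmas, a
proposition and a corollary. It decomposes the perturbation of a network into
orthogonal parts, estimates them separately for bounded and unbounded
activations, and tunes two variances in each case. The purpose of this note is
to replace these steps by one pointwise inequality and the choice of one scalar.
We keep from the original proof the separation of approximation and estimation
errors, and the use of a Gaussian $p$ centered at a reference network. Apart
from the triangle inequality, the argument needs only second moments and the
Kullback--Leibler divergence between two normal laws. No result of \citet{TD22}
is invoked.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:oracle} states the
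results and explains what makes the proof short. Section~\ref{sec:risk} recalls
how worst-case bounds follow and discusses earlier work, and
Section~\ref{sec:conclusion} concludes. The whole proof is contained in
Appendices~\ref{ap:prop} and~\ref{ap:thm}.

\section{Preliminaries and notation}\label{sec:prelim}

We adopt the setting and the notation of \citet{TD22}, whose results are cited
according to the arXiv version. The Euclidean, Frobenius and spectral norms are
written $\|\cdot\|_2$, $\|\cdot\|_{\mathsf F}$ and $\|\cdot\|_{\mathsf{sp}}$.

\subsection{General framework and the PAC-Bayesian bound}\label{sec:frame}

The inputs range over a Borel set $\mathcal X\subset\mathbb R^{D_0}$. Their
first coordinate equals one, so that biases are counted among the weights. Let
$\mu$ be a measure on $\mathcal X$ with a finite second moment, and put
\[
  M_2^2=\frac1{D_0}\int_{\mathcal X}\|\bx\|_2^2\,\mu(d\bx),\qquad
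  \bar M_2^2=\bigg\|\int_{\mathcal X}\bx\bx^\top\mu(d\bx)\bigg\|_{\mathsf{sp}}.
\]
Then $\mu(\mathcal X)\le\bar M_2^2\le D_0M_2^2<\infty$.\footnote{In Appendix~A.1
of \citet{TD22}, this spectral norm is introduced as $\bar M_2$, but the proof
that follows uses it as $\bar M_2^2$. We follow the proof. If $\mu$ is a
probability measure, the norm is at least one and Theorem~\ref{thm:main} below
implies the statement under either reading. For general $\mu$, the square
cannot be omitted from the definition; see Appendix~\ref{ap:M2}.}
The target $\fP:\mathcal X\to\mathbb R^{D_2}$ belongs to $\Lmu$, with norm given by
$\|f\|_{\Lmu}^2=\int\|f(\bx)\|_2^2\,\mu(d\bx)$, and $\mathbf E_{\mathbf P}$ is
the expectation over the sample. The infimum in \eqref{eq:PB} runs over the set
$\mathcal P_1$ of probability measures $p$ on the weights such that
$\int\|f_{\bw}(\bx)\|_2\,p(d\bw)<\infty$ for every $\bx\in\mathcal X$. Nothing
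is assumed about $\widehat f_n$ beyond \eqref{eq:PB}.

\subsection{Shallow neural networks}

A network with $D_1$ hidden units has weights
$\bw=(\bw_1,\bw_2)\in\mathbb R^{D_0\times D_1}\times\mathbb R^{D_1\times D_2}$,
hence $d=D_0D_1+D_1D_2$ parameters. It computes
\[
  f_{\bw}(\bx)=\bw_2^\top\bar\sigma(\bw_1^\top\bx),
\]
where $\bar\sigma$ applies the activation $\sigma:\mathbb R\to\mathbb R$ to each
coordinate.

\begin{assumption}\label{ass:lip}
The function $\sigma$ is $1$-Lipschitz.
\end{assumption}

Under this assumption,
$\|f_{\bw}(\bx)\|_2\le\|\bw_2\|_{\mathsf F}
\big(\|\bar\sigma(0)\|_2+\|\bw_1\|_{\mathsf F}\|\bx\|_2\big)$.
Thus every network is in $\Lmu$ and every Gaussian measure is in $\mathcal P_1$.

\subsection{The Gaussian prior}

\begin{assumption}\label{ass:gauss}
The prior is
$\pi=\mathcal N(0,\rho_1^2\mathbf I_{D_0D_1})\otimes
\mathcal N(0,\rho_2^2\mathbf I_{D_1D_2})$, with $\rho_1,\rho_2>0$.
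\end{assumption}

The aggregate will be compared with the networks whose weights lie in
\[
  \mathsf W_B=\big\{\bw:\|\bw_1\|_{\mathsf F}\le B_1,\
  \|\bw_2\|_{\mathsf F}\le B_2\big\},\qquad
  B_\ell=\rho_\ell\sqrt{2D_{\ell-1}D_\ell},\quad \ell=1,2.
\]

\section{Oracle inequality for networks with one hidden layer}\label{sec:oracle}

We first bound the estimation error at a fixed reference network and then
deduce the oracle inequality. Following \citet{TD22}, we measure this error by
\[
  \Rem(\bar\bw)=\inf_{p\in\mathcal P_1}\bigg\{
  \int\|f_{\bw}-f_{\bar\bw}\|_{\Lmu}^2\,p(d\bw)
  +\frac\beta n\,\KL(p\|\pi)\bigg\}.
\]

\begin{proposition}\label{prop:rem}
Suppose that Assumptions~\ref{ass:lip} and~\ref{ass:gauss} hold. Let
$\bar\bw\in\mathsf W_B$, and let $H$ be any real number such that
\begin{equation}\label{eq:H}
  \int_{\mathcal X}\|\bar\sigma(\bar\bw_1^\top\bx)\|_2^2\,\mu(d\bx)\le D_1H^2 .
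\end{equation}
Then, with $E_H=3B_2^2(B_1^2M_2^2+H^2)$,
\[
  \Rem(\bar\bw)\le\frac{\beta d}{n}
  \bigg\{1+\frac12\log\Big(1+\frac{nE_H}{d\beta}\Big)\bigg\}
  \le\frac{\beta d}{n}\log\Big(3+\frac{nE_H}{d\beta}\Big).
\]
\end{proposition}

The two classes of activations in the next statement correspond to two values
of $H$.

\begin{theorem}[\citealp{TD22}, Theorem~2]\label{thm:main}
Suppose that Assumptions~\ref{ass:lip} and~\ref{ass:gauss} hold and that
$\widehat f_n$ satisfies \eqref{eq:PB}. Then
\begin{equation}\label{eq:main}
  \Big(\CPB^{-1}\,\mathbf E_{\mathbf P}
  \big[\|\widehat f_n-\fP\|_{\Lmu}^2\big]\Big)^{1/2}
  \le\inf_{\bar\bw\in\mathsf W_B}\|f_{\bar\bw}-\fP\|_{\Lmu}
  +\Big\{\frac{\beta d}{n}\log\Big(3+\frac{nE}{d\beta}\Big)\Big\}^{1/2},
\end{equation}
where
\[
  E=\begin{cases}
    3B_2^2\big(B_1^2M_2^2+\mu(\mathcal X)M_\sigma^2\big),
      &\text{if } |\sigma|\le M_\sigma,\\[2pt]
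    3B_1^2B_2^2\big(M_2^2+\bar M_2^2/D_1\big),
      &\text{if } \sigma(0)=0.
  \end{cases}
\]
\end{theorem}

Two choices make the proof short. The first is the path from $f_{\bar\bw}$ to
$f_{\bw}$. The original argument passes through the network with weights
$(\bw_1,\bar\bw_2)$. The output perturbation then acts on the random vector
$\bar\sigma(\bw_1^\top\bx)$, whose moments are estimated separately for each
class of activations. We pass through $(\bar\bw_1,\bw_2)$ instead. The size of
$\sigma$ then matters only at the fixed weights $\bar\bw_1$, through
\eqref{eq:H}. The two increments need not be orthogonal, but this costs only a
constant inside the logarithm, for which \eqref{eq:main} has room.

The second choice is to perturb $\bar\bw$ by $t\bxi$, where $\bxi\sim\pi$ and
$t\in(0,1]$ is common to both layers. The perturbation of the network is then
bounded by a multiple of $t^2$, and the divergence by a function of $t$ and $d$
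alone. The original proof tunes one variance per layer and afterwards merges the
two resulting logarithms by concavity. With a common scale there is only one
logarithm from the start.

The argument gives slightly more than Theorem~\ref{thm:main}. It covers every
$1$-Lipschitz activation, for instance the softplus, which is unbounded and
nonzero at the origin. Indeed, by the triangle inequality and \eqref{eq:lin}
below, $H=|\sigma(0)|\mu(\mathcal X)^{1/2}+B_1\bar M_2/\sqrt{D_1}$ satisfies
\eqref{eq:H} throughout $\mathsf W_B$, so \eqref{eq:main} holds with $E=E_H$.
Moreover, the first bound of Proposition~\ref{prop:rem} halves the coefficient of
$\log n$. This improves on \citet{TD22} for unbounded activations. For bounded
ones, their proof already contains a bound of this form, with a smaller constant
inside the logarithm.

\section{Worst-case risk bounds and related work}\label{sec:risk}

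\subsection{Smoothness classes}

Suppose that every function of a class $\mathcal G$ is within distance
$\varepsilon$ of a network with weights in $\mathsf W_B$, and that
\eqref{eq:PB} holds whenever $\fP\in\mathcal G$. Squaring \eqref{eq:main} gives
\[
  \sup_{\mathbf P:\,\fP\in\mathcal G}
  \mathbf E_{\mathbf P}\big[\|\widehat f_n-\fP\|_{\Lmu}^2\big]
  \le 2\CPB\Big\{\varepsilon^2+\frac{\beta d}{n}
  \log\Big(3+\frac{nE}{d\beta}\Big)\Big\}.
\]
For example, fix $\CPB$, $\beta$, $D_0$ and $D_2$. If
$\varepsilon=O(D_1^{-r/D_0}\log D_1)$ and $E$ grows polynomially in $n$, the
width $D_1\asymp n^{D_0/(2r+D_0)}$ yields the rate $n^{-2r/(2r+D_0)}\log^2n$.
This is the route by which \citet[Section~6]{TD22} reach Sobolev classes. It
requires $\rho_1$ and $\rho_2$ to be large enough for $\mathsf W_B$ to contain
the approximating weights. We do not revisit this approximation step.

\subsection{Related work}

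The tools used here are classical. Testing a variational bound on a narrow
Gaussian centered at a comparator, and then tuning its variance, is the method of
\citet{KN04} for Bayesian online prediction; see also \citet{ARC16}. Translates
of the prior serve the same purpose in \citet{DT08}. Replacing the layers of a
network one at a time is the usual way of proving perturbation bounds, as in
\citet{NBS18} and \citet{CA20}. The latter paper also treats Gaussian weights, in
a sparse deep architecture. Our contribution is the observation that these tools,
arranged as above, give the explicit constants of Theorem~\ref{thm:main} in a
single computation.

Among later results, \citet{ST22} prove an oracle inequality for sparse networks
under mixtures of uniform priors. \citet{KK24} and \citet{NWA26} obtain posterior
contraction rates for families of priors that include Gaussian ones, from lower
bounds on the prior mass near an approximating network. \citet{LCG26} bound the
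variance of a deep network under isotropic Gaussian perturbations, in order to
derandomize generalization bounds. These works address other statements than
\eqref{eq:main}.

\section{Conclusion and outlook}\label{sec:conclusion}

We have shown that the oracle inequality of Tinsi and Dalalyan follows from
evaluating the PAC-Bayesian bound at one shifted and rescaled copy of the prior.
The estimate of the perturbation uses only that the two layers are independent
and that their entries are centered and uncorrelated with the prescribed
variances. Gaussianity is needed only to compute the divergence. This is
therefore the step to examine if one seeks explicit bounds for other priors with
a finite variance.

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:rem}}\label{ap:prop}

Set $u=nE_H/(d\beta)$ and $t=(1+u)^{-1/2}\in(0,1]$. Draw
$\bxi=(\bxi_1,\bxi_2)$ from $\pi$, and let $p\in\mathcal P_1$ be the law of
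$\bw=\bar\bw+t\bxi$. With $h(\bx)=\bar\sigma(\bar\bw_1^\top\bx)$, we have
\[
  f_{\bw}(\bx)-f_{\bar\bw}(\bx)
  =\bw_2^\top\big\{\bar\sigma(\bw_1^\top\bx)-h(\bx)\big\}+t\,\bxi_2^\top h(\bx).
\]
By Assumption~\ref{ass:lip}, the vector in braces has norm at most
$t\|\bxi_1^\top\bx\|_2$, so
\begin{equation}\label{eq:point}
  \|f_{\bw}(\bx)-f_{\bar\bw}(\bx)\|_2^2
  \le 2t^2\Big(\|\bw_2\|_{\mathsf F}^2\,\|\bxi_1^\top\bx\|_2^2
  +\|\bxi_2^\top h(\bx)\|_2^2\Big).
\end{equation}
The matrices $\bw_2$ and $\bxi_1$ are independent, and for any fixed
$\bv\in\mathbb R^{D_{\ell-1}}$,
\[
  \Ex\|\bxi_\ell^\top\bv\|_2^2=D_\ell\rho_\ell^2\|\bv\|_2^2
  =\frac{B_\ell^2\|\bv\|_2^2}{2D_{\ell-1}},\qquad
  \Ex\|\bw_2\|_{\mathsf F}^2=\|\bar\bw_2\|_{\mathsf F}^2+\frac{t^2B_2^2}{2}
  \le\frac32B_2^2 .
\]
Taking expectations in \eqref{eq:point}, integrating against $\mu$ and using
\eqref{eq:H}, we get
\begin{equation}\label{eq:energy}
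  \int\|f_{\bw}-f_{\bar\bw}\|_{\Lmu}^2\,p(d\bw)
  \le t^2B_2^2\Big(\frac32B_1^2M_2^2+H^2\Big)
  \le\frac{t^2E_H}{2}=\frac{\beta d}{2n}\,ut^2 .
\end{equation}
The divergence of $\mathcal N(m,t^2\rho^2)$ from $\mathcal N(0,\rho^2)$ is
$\frac12(m^2/\rho^2+t^2-1-\log t^2)$. Summing over the $d$ coordinates and using
$\|\bar\bw_\ell\|_{\mathsf F}^2/\rho_\ell^2\le2D_{\ell-1}D_\ell$ gives
\begin{equation}\label{eq:KL}
  \KL(p\|\pi)\le d+\frac d2\big(t^2-1-\log t^2\big)
  =\frac d2\big(1+t^2-\log t^2\big).
\end{equation}
From \eqref{eq:energy}, \eqref{eq:KL} and the value of $t$,
\[
  \Rem(\bar\bw)\le\frac{\beta d}{2n}\big\{1+(1+u)t^2-\log t^2\big\}
  =\frac{\beta d}{n}\log\big(e\sqrt{1+u}\,\big).
\]
This is the first inequality. The second holds because
$e^2(1+u)\le8(1+u)=(3+u)^2-(u-1)^2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ap:thm}

Fix $\bar\bw\in\mathsf W_B$ and $p\in\mathcal P_1$. Write
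$a=\|f_{\bar\bw}-\fP\|_{\Lmu}$,
$b^2=\int\|f_{\bw}-f_{\bar\bw}\|_{\Lmu}^2\,p(d\bw)$ and
$c^2=(\beta/n)\KL(p\|\pi)$, with $b,c\ge0$. By \eqref{eq:PB} and the triangle
inequality in $\mathbb L_2(p\otimes\mu)$,
\[
  \CPB^{-1}\,\mathbf E_{\mathbf P}\big[\|\widehat f_n-\fP\|_{\Lmu}^2\big]
  \le(a+b)^2+c^2\le\Big(a+\sqrt{b^2+c^2}\,\Big)^2 .
\]
Minimizing over $p$ bounds the left hand side of \eqref{eq:main} by
$a+\Rem(\bar\bw)^{1/2}$.

If $|\sigma|\le M_\sigma$, then \eqref{eq:H} holds with
$H^2=\mu(\mathcal X)M_\sigma^2$. If $\sigma(0)=0$, it holds with
$H^2=B_1^2\bar M_2^2/D_1$, because $\|\bar\sigma(\bv)\|_2\le\|\bv\|_2$ and, column
by column,
\begin{equation}\label{eq:lin}
  \int_{\mathcal X}\|\bar\bw_1^\top\bx\|_2^2\,\mu(d\bx)
  \le\bar M_2^2\|\bar\bw_1\|_{\mathsf F}^2\le\bar M_2^2B_1^2 .
\end{equation}
In both cases $E_H=E$. Applying Proposition~\ref{prop:rem} and taking the infimum
over $\bar\bw\in\mathsf W_B$ yields \eqref{eq:main}. \qed

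\subsection{On the definition of \texorpdfstring{$\bar M_2$}{M2}}\label{ap:M2}

This subsection is not part of the proof. It shows that Theorem~\ref{thm:main}
would be false if $\bar M_2$, rather than $\bar M_2^2$, denoted the spectral norm
in Section~\ref{sec:frame}.

Take $D_0=D_2=D=300$, $D_1=1$, $B_1=B_2=1$ and $\beta=n/D^3$, and let $\sigma$ be
the identity. Let $\mu$ put mass $D^{-2}$ on the single point
$\bx=(1,\dots,1)^\top$. Then $M_2^2=D^{-2}$ and the spectral norm is $D^{-1}$, so
the other reading gives $E=6D^{-2}$ and $nE/(d\beta)=3$. Let $\fP=f_{\bar\bw}$,
with $\bar\bw_1=\bx/\sqrt D$ and $\|\bar\bw_2\|_{\mathsf F}=1$. The square of the
right hand side of \eqref{eq:main} would then be $\frac{\beta D}{2n}\log 1296$.

The vector $\by=\fP(\bx)$ satisfies $\|\by\|_2^2=D$, and
$\frac n\beta\|f_{\bw}-\fP\|_{\Lmu}^2=D\|s\bw_2^\top-\by\|_2^2$ with
$s=\bw_1^\top\bx$. Under the prior, $\bw_2$ has law
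$\mathcal N(0,\mathbf I_D/(2D))$. For fixed $s$ and $z=1+s^2$, integration in
$\bw_2$ gives
\[
  \mathbf E\exp\big\{-D\|s\bw_2^\top-\by\|_2^2\big\}
  =z^{-D/2}e^{-D^2/z}\le(2eD)^{-D/2},
\]
the maximum being reached at $z=2D$. The Gibbs variational inequality
$\int\phi\,dp+\KL(p\|\pi)\ge-\log\int e^{-\phi}d\pi$, valid for $\phi\ge0$, shows
that the infimum in \eqref{eq:PB} is at least $R=\frac{\beta D}{2n}\log(2eD)$.
A deterministic network $\widehat f_n$ at squared distance $R$ from $\fP$
therefore satisfies \eqref{eq:PB} with $\CPB=1$. Since $2eD>1296$, it violates
\eqref{eq:main} under that reading.

\end{document}
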